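\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Sharp limits on antinucleon annihilation from (anti)deuteron and triton coalescence for arbitrary source geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the suppression of the antideuteron coalescence parameter, $\rho_2=\bar B_2/B_2<1$, implies about annihilation in heavy-ion collisions when no source profile is assumed. Earlier geometric analyses fit a Gaussian fireball with a Gaussian hole. Here both the nucleon source and the antinucleon survival probability are arbitrary functions. We show that $\rho_2$ and the triton ratio $B_3/B_2^2$ give a closed-form lower limit on the annihilated fraction. The limit holds at every source size for a class of cluster wave functions, and it cannot be improved because large core--halo sources attain it. For example, $\rho_2=0.7$ and $B_3/B_2^2=1/2$ require the loss of more than $18\%$ of the antinucleons. For Gaussian and for log-concave fireballs we find sharp limits for all mass numbers without triton input. We also prove that $\rho_2<1$ forces excess annihilation in the dense region, and we bound the RMS-radius of the antinucleon source from below. A hole in that source, however, is never required.
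\end{abstract}

\maketitle

\section{Introduction}

Light nuclei and antinuclei carry information about the last stage of a relativistic heavy-ion collision. Their yields are usually described by thermal emission or by the coalescence of nucleons at kinetic freeze-out; see \cite{Compare} for a recent comparison. In the coalescence picture, the parameter $B_2$ measures the inverse volume from which nucleons of a given momentum are emitted. A difference between $B_2$ and its antimatter counterpart $\bar B_2$ therefore signals a difference between the two sources.

A deficit of antideuterons was reported at the AGS in 1992 \cite{Aoki}. Mr\'owczy\'nski attributed it to annihilation in the baryon-rich interior and modeled the antinucleon source as a shell \cite{Mrow}. Related analytic and transport studies followed \cite{Leupold,Bleicher}. STAR later found $\bar B_2<B_2$ in Au+Au collisions at $\sqrt{s_{NN}}=19.6$--$39$~GeV \cite{STARd}. Kittiratpattana et al.\ \cite{K20,K21} fitted the shell model to the beam energy scan. They extracted a fireball radius $r_0$ and a suppression radius $r_*$, and concluded that the center suffers stronger annihilation at lower energy. In \cite{K21} they also tied the RMS-radius to the charged multiplicity.

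These fits have as many parameters as inputs, so they cannot separate what the data imply from what the ansatz assumes. The amount of annihilation is also of interest in itself. It has been estimated from transport with regeneration \cite{Garcia} and from hadron yields in a partial-equilibrium description \cite{VK}, and event-by-event fluctuations have been proposed as a further probe \cite{Savchuk}. These approaches need a model of the hadronic phase. We know of no earlier bound on annihilation that follows from coalescence parameters alone.

In this work we remove the ansatz. First, we allow any nucleon source and any pattern of annihilation, and let the triton yield, which is measured in the same energy range \cite{STARt}, take the place of a shape assumption. This gives the optimal lower limit on the annihilated fraction. In a second method, we assume a Gaussian or merely log-concave fireball and dispense with the triton. Finally, we identify which geometric conclusions of \cite{K20,K21} are independent of the parametrization. All results are analytic.

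\section{From the Survival Probability to the Formation Rates}

We fix the momentum per nucleon and work in the rest frame of the cluster. Let $\D(\mathbf r)$ be the normalized density of emission points of nucleons with this momentum. Flow and a finite emission duration are contained in $\D$, which need not be spherical. We use the standard smoothness and equal-time approximations, with protons and neutrons emitted independently from $\D$. The deuteron and triton coalescence parameters are then (see equations (15) and (31) of \cite{Bellini})
\begin{equation}
B_2=\frac{3(2\pi)^3}{2m_N}I_2[\D],\qquad B_3=\frac{3(2\pi)^6}{4m_N^2}I_3[\D],
\label{BA}
\end{equation}
with
\begin{equation}
I_A[f]=\int d^3r_1\cdots d^3r_A\,f(\mathbf r_1)\cdots f(\mathbf r_A)\,|\phi_A|^2 .
\end{equation}
Here $\phi_A$ is the normalized internal wave function. The formation rate of \cite{Mrow,K21} is $\mathcal A=m_NB_2/2$.

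As in the shell model, the two sources would have the same shape without annihilation. An antiproton or antineutron that would be emitted at $\mathbf r$ survives with probability $w(\mathbf r)$, so that
\begin{equation}
\bar\D=\frac{w\D}{1-\ell},\qquad \ell=\int d^3r\,(1-w)\D,\qquad 0\le w\le1 .
\label{model}
\end{equation}
The number $\ell<1$ is the annihilated fraction at the chosen momentum. Nothing else is assumed about $w$. It may depend on the flight direction, as it does for an opaque source, and it may describe a net loss after regeneration. The observable is
\begin{equation}
\rho_A\equiv\frac{\bar B_A}{B_A}=\frac{I_A[w\D]}{(1-\ell)^A\,I_A[\D]} .
\label{rho}
\end{equation}
The shell model is the special case
\begin{equation}
\D\propto e^{-r^2/2r_0^2},\qquad w=1-e^{r^2/2r_0^2-r^2/2r_*^2},\qquad \ell=(r_*/r_0)^3 .
\label{shell}
\end{equation}
Multiplying $w$ by a constant smaller than one raises $\ell$ and leaves $\rho_A$ unchanged. The coalescence parameters can therefore give only a lower limit on $\ell$, and the task is to find the best one.

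Let $G_s(\mathbf r)=(2\pi s)^{-3/2}e^{-r^2/2s}$. We consider wave functions of the form
\begin{equation}
|\phi_A|^2=\int d\mu_A(s)\int d^3x\prod_{i=1}^A G_s(\mathbf r_i-\mathbf x),
\label{mix}
\end{equation}
where $\mu_A$ is a probability measure on $s>0$. A Gaussian wave function has a single value of $s$, and its mean-square radius is $3s(A-1)/A$.

The Hulth\'en function of \cite{Mrow,K21}, $\phi_2\propto(e^{-\alpha r}-e^{-\beta r})/r$ with $\alpha=0.23$~fm$^{-1}$ and $\beta=1.61$~fm$^{-1}$, also has this form. For $A=2$ the $\mathbf x$ integral in \eqref{mix} equals $G_{2s}(\mathbf r_1-\mathbf r_2)$, and
\begin{equation}
\frac{(e^{-\alpha r}-e^{-\beta r})^2}{r^2}=\int_\alpha^\beta\! d\gamma\int_\alpha^\beta\! d\gamma'\,e^{-(\gamma+\gamma')r},\qquad
e^{-\gamma r}=8\pi\gamma\int_0^\infty\! ds\,s\,e^{-\gamma^2s}G_{2s}(\mathbf r).
\end{equation}
The second identity holds because both sides have the Fourier transform $8\pi\gamma/(\gamma^2+q^2)^2$. All weights are positive, as required.

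Inserting \eqref{mix} gives
\begin{equation}
I_A[f]=\int d\mu_A(s)\int d^3x\,(G_s*f)^A ,
\label{smooth}
\end{equation}
where $*$ denotes convolution. Convolution with $G_s$ preserves both the normalization and the inequality $0\le w\D\le\D$. This is why the bounds below hold without finite-size corrections.

Since $G_{s+s'}=G_s*G_{s'}$, Jensen's inequality shows that $\int(G_s*f)^A$ is non-increasing in $s$. It tends to $\int f^A$ as $s\to0$. Hence $I_A[f]\le\int f^A$, and the ratio of the two sides tends to one when the source is dilated at fixed shape. We call this the large-source limit.

\section{Triton Constraint}

Some information about the nucleon source is indispensable. If $\D$ consisted of a small dense spot in a huge dilute cloud, annihilation in the spot alone could remove nearly all antideuterons and almost no antinucleons. Such a source would reveal itself through a large value of
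\begin{equation}
v\equiv\frac{3B_3}{B_2^2}-1=\frac{I_3[\D]}{I_2[\D]^2}-1 .
\label{v}
\end{equation}
That this kind of ratio measures the non-uniformity of the nucleon density was pointed out by Sun et al.\ \cite{Sun}. A large uniform source has $v=0$, and a large Gaussian source has $v=8/3^{3/2}-1\approx0.54$.

In this section only, we require the triton to be more compact than the deuteron, in the sense that
\begin{equation}
\mu_3\big((s,\infty)\big)\le\mu_2\big((s,\infty)\big)\quad\text{for all }s .
\label{order}
\end{equation}
The usual Gaussian wave functions satisfy this: point radii of about $2.0$ and $1.6$~fm give $s\approx2.7$~fm$^2$ for the deuteron and $s\approx1.3$~fm$^2$ for the triton. So does a Hulth\'en deuteron together with a triton whose $\mu_3$ is $\mu_2$ rescaled to the smaller radius.

Our main result is that, \emph{for every source $\D$ with $0<v<\infty$ and every survival probability $w$,}
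\begin{equation}
\rho_2\ge R_v(\ell),
\label{main}
\end{equation}
\emph{and no larger function of $v$ and $\ell$ has this property.} For $\ell\le\ell_c=2/[3(1+v)]$, the function $R_v$ is given in parametric form by
\begin{equation}
\ell=\frac{2u^2}{u^2+2u+3v},\qquad R_v=1-\frac{4uv(u+2v)}{(3v+2u-u^2)^2},\qquad 0\le u\le1 .
\label{branch1}
\end{equation}
For $\ell>\ell_c$ it is
\begin{equation}
R_v=\left(1-\frac{v\ell}{1-\ell}\right)_+^2,\qquad (x)_+\equiv\max(x,0).
\label{branch2}
\end{equation}

To prove this, we first reduce it to a statement about two random variables. Put $g_s=G_s*\D$ and $f_s=G_s*(w\D)$. Let $\av{\cdot}$ denote the average over $(s,\mathbf x)$ with the probability measure $d\mu_2(s)\,g_s(\mathbf x)\,d^3x$, and define
\begin{equation}
W=\frac{f_s(\mathbf x)}{g_s(\mathbf x)}\in[0,1],\qquad L=\frac{g_s(\mathbf x)}{I_2[\D]}\ge0 .
\end{equation}
Equations \eqref{rho} and \eqref{smooth} give
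\begin{equation}
\av W=1-\ell,\qquad \av L=1,\qquad \av{W^2L}=(1-\ell)^2\rho_2 .
\label{moments}
\end{equation}
Because $\int g_s^3$ is non-increasing in $s$, condition \eqref{order} gives
\begin{equation}
\av{L^2}=\frac{\int d\mu_2\int g_s^3}{I_2[\D]^2}\le\frac{\int d\mu_3\int g_s^3}{I_2[\D]^2}=1+v .
\label{L2}
\end{equation}
In particular $v\ge0$. If $v=0$, then $L=1$ and $\rho_2\ge1$.

We now minimize $\av{W^2L}$ by the classical method of polynomial majorants \cite{Karlin}. For $b>0$, real $a$ and $L\ge0$, completing the square gives
\begin{equation}
2bW^2L\ge 2abL-b^2L^2-(a-W^2)_+^2 ,
\label{square}
\end{equation}
with equality if $bL=(a-W^2)_+$. Suppose that an affine function $\lambda$ satisfies
\begin{equation}
(a-W^2)_+^2\le\lambda(W)\quad\text{for }0\le W\le1 .
\label{major}
\end{equation}
Averaging \eqref{square} then yields
\begin{equation}
2b\av{W^2L}\ge2ab-b^2(1+v)-\lambda(1-\ell).
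\label{dual}
\end{equation}

We will construct a distribution in which $(W,L)=(w_0,L_0)$ with probability $q$ and $(W,L)=(1,L_1)$ with probability $1-q$. It will have $\av W=1-\ell$, $\av L=1$ and $\av{L^2}=1+v$, and it will saturate \eqref{square} and \eqref{major} at both points. The right side of \eqref{dual} then equals $2b$ times the value of $\av{W^2L}$ in this distribution. Hence every source obeys
\begin{equation}
(1-\ell)^2\rho_2\ge qw_0^2L_0+(1-q)L_1=1-qL_0(1-w_0^2).
\label{two}
\end{equation}
The cases $\ell=0$ and $\ell\ge1/(1+v)$ of \eqref{main} are trivial, so two ranges remain.

\emph{Range $0<\ell\le\ell_c$.} The first expression in \eqref{branch1} increases from $0$ to $\ell_c$ and so fixes $u$. With $\Delta=u^2+2u+3v$, we choose
\begin{equation}
q=\frac{u^2}{u^2+v},\quad L_0=1+\frac vu,\quad L_1=1-u,\quad w_0=\frac{L_0+L_1}{3L_0-L_1}=\frac{2u+v-u^2}{\Delta}.
\end{equation}
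Then $L$ has mean $1$ and variance $v$, and $q(1-w_0)=2u^2/\Delta=\ell$. We take
\begin{equation}
a=\frac{1+2w_0+3w_0^2}{2},\qquad b=\frac{(1+w_0)^2}{2L_0}.
\end{equation}
This gives $a-w_0^2=bL_0$. Since $L_1/L_0=(3w_0-1)/(1+w_0)$, it also gives $a-1=bL_1$. Thus \eqref{square} is saturated at both points. Define
\begin{equation}
\lambda(W)=(a-W^2)^2+(W-w_0)^2(1-W)(W+1+2w_0).
\end{equation}
The terms in $W^4$, $W^3$ and $W^2$ cancel, so $\lambda$ is affine. The second term is non-negative on $[0,1]$ and vanishes at $w_0$ and $1$. This proves \eqref{major}, with equality at both points.

Using $1+w_0=4(u+v)/\Delta$, we find $qL_0(1-w_0^2)=8u(u+v)^2/\Delta^2$. Moreover $1-\ell=(3v+2u-u^2)/\Delta$. Equation \eqref{two} becomes
\begin{equation}
\rho_2\ge\frac{\Delta^2-8u(u+v)^2}{(3v+2u-u^2)^2}=1-\frac{4uv(u+2v)}{(3v+2u-u^2)^2},
\end{equation}
which is \eqref{branch1}.

\emph{Range $\ell_c<\ell<1/(1+v)$.} We choose $q=1/(1+v)$, $L_0=1+v$, $L_1=0$ and $w_0=1-(1+v)\ell$. These have the required moments, and $0<w_0<1/3$. We take
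\begin{equation}
a=4w_0-3w_0^2,\qquad b=\frac{4w_0(1-w_0)}{L_0},\qquad \lambda(W)=16w_0^2(1-w_0)(1-W).
\end{equation}
Then $w_0^2<a<1$ and $a-w_0^2=bL_0$, so \eqref{square} is again saturated at both points. Expanding both sides verifies that
\begin{equation}
(a-W^2)^2-\lambda(W)=(W-w_0)^2\,(W^2+2w_0W+9w_0^2-8w_0).
\end{equation}
The last factor is negative at $W=0$. It is also negative at $W=\sqrt a$, where the left side equals $-\lambda(\sqrt a)$. By convexity it is negative in between, which proves \eqref{major} for $W\le\sqrt a$. For larger $W$ the left side of \eqref{major} is zero. Equality holds at $w_0$ and $1$. Equation \eqref{two} now reads $(1-\ell)^2\rho_2\ge w_0^2$, which is \eqref{branch2}. This proves \eqref{main}.

To see that the bound is optimal, take a uniform core of density $L_0$ and volume $q/L_0$, surrounded by a uniform halo of density $L_1$ and volume $(1-q)/L_1$. Set $w=w_0$ in the core and $w=1$ in the halo. When $L_1=0$, the halo is taken infinitely dilute as a limit. This source has $\int\D=\int\D^2=1$ and $\int\D^3=1+v$. In the large-source limit it reproduces the two-point distribution and attains \eqref{main}. For $\ell\ge1/(1+v)$, the value $\rho_2=0$ is approached with $w_0=0$ and a suitable constant $w$ in the halo.

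The function $R_v$ is continuous and decreases strictly until it reaches zero. This is evident for \eqref{branch2}, while \eqref{branch1} gives
\begin{equation}
\frac{d\ln(1-R_v)}{du}=\frac{2(u+3v)(u^2+v)}{u(u+2v)(3v+2u-u^2)}>0 .
\end{equation}
A measurement of $\rho_2<1$ and $v$ therefore implies
\begin{equation}
\ell\ge\ell_{\min}=R_v^{-1}(\rho_2).
\label{lmin}
\end{equation}
Every larger $\ell$ is obtained from the extremal source by rescaling $w$. The interval $[\ell_{\min},1)$ is thus all that these two ratios can say about $\ell$. For weak suppression, $\ell_{\min}\simeq27(1-\rho_2)^2/(32v)$.

The nucleon source in this derivation may be lumpy, heavy-tailed or itself hollow. It may also fluctuate within a centrality class. In that case we normalize $\D$ to one on average, let $w$ depend on the event, and include the event label in $\av{\cdot}$. Equations \eqref{moments} and \eqref{L2} then hold for the coalescence parameters of the inclusive spectra, and so does \eqref{lmin}.

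\section{Gaussian and Log-concave Fireballs}

Without triton data, a shape class can supply the missing information. We consider Gaussian sources with arbitrary radii and orientation. We also consider the much larger class of log-concave sources, for which $\ln\D$ is concave. It contains Gaussian, exponential and Woods--Saxon profiles, and uniform convex bodies.

Let $Q(k,t)=\Gamma(k,t)/\Gamma(k)$ be the regularized upper incomplete gamma function. \emph{For every $w$, every $A\ge2$ and every wave function \eqref{mix},}
\begin{equation}
\rho_A\ge\frac{Q(k,At)}{Q(k,t)^A},\qquad\text{where }\ Q(k,t)=1-\ell ,
\label{shape}
\end{equation}
\emph{with $k=5/2$ for Gaussian and $k=4$ for log-concave sources. Both bounds are optimal.} Neither the source radii nor the size of the nucleus appears. Explicitly,
\begin{equation}
\begin{aligned}
Q(\tfrac52,t)&=\operatorname{erfc}\sqrt t+2\sqrt{t/\pi}\,(1+2t/3)\,e^{-t},\\
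Q(4,t)&=(1+t+t^2/2+t^3/6)\,e^{-t}.
\end{aligned}
\end{equation}

The derivation uses a standard comparison by sign changes \cite{Karlin}. Exponential profiles are known to be extremal in related entropy inequalities for log-concave densities \cite{FMW,MT}, and capping a density is familiar from smooth R\'enyi entropies \cite{RW}.

Fix $s$ and write $g=g_s$ and $f=f_s$, so that $0\le f\le g$ and $\int f=Q(k,t)$. If $\D$ is Gaussian, so is $g$. If $\D$ is log-concave, so is $g$, because convolution preserves log-concavity \cite{Gardner}. By \eqref{smooth}, it suffices to show that
\begin{equation}
\int f^A\ge Q(k,At)\int g^A .
\label{goal}
\end{equation}

Let $V_g(y)$ be the volume of the region where $g>y$. For continuous, piecewise smooth $\Phi$ with $\Phi(0)=0$, we have $\int\Phi(g)\,d^3x=\int_0^\infty\Phi'(y)V_g(y)\,dy$. We introduce a reference density $h$ with
\begin{equation}
V_h(y)=C\,[\ln(y_0/y)]_+^{\,k-1}.
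\end{equation}
It is a Gaussian for $k=5/2$ and a radial exponential for $k=4$. With $c=y_0e^{-t}$, direct integration gives
\begin{equation}
\int h^n=Cy_0^n\,\Gamma(k)\,n^{1-k},\qquad \int\min(h,c)^n=Q(k,nt)\int h^n .
\label{ref}
\end{equation}
We fix $C$ and $y_0$ by $\int h=1$ and $\int h^A=\int g^A$.

The function $x^A-Ac^{A-1}x$ decreases for $0<x<c$ and increases for $x>c$. Therefore, pointwise,
\begin{equation}
f^A-Ac^{A-1}f\ge\Phi(g),\qquad \Phi(y)=\min(y,c)^A-Ac^{A-1}\min(y,c).
\label{point}
\end{equation}
We claim that $\int\Phi(g)\ge\int\Phi(h)$. For Gaussian $g$ this is an equality, since $V_g=V_h$.

For log-concave $g$, we use the Brunn--Minkowski inequality, which states that the cube root of the volume is concave under Minkowski averages of convex bodies \cite{Gardner}. It makes $V_g^{1/3}$ a concave function of $\ln y$ wherever $V_g>0$. On the other hand, $V_h^{1/3}$ is convex in $\ln y$. The set $J$ of heights at which $V_g>V_h$ is therefore an interval. If $J$ is empty, the equal normalizations force $V_g=V_h$ almost everywhere.

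Otherwise, note that $\Phi'(y)=A\min(y^{A-1}-c^{A-1},0)$ is a concave function of $y^{A-1}$. Let $\chi(y)=\chi_0+\chi_1y^{A-1}$ agree with $\Phi'$ at the ends of $J$. Then $\Phi'-\chi$ is non-negative on $J$ and non-positive outside $J$. The two matching conditions on $h$ give $\int\chi\,(V_g-V_h)\,dy=0$. Hence
\begin{equation}
\int\Phi(g)-\int\Phi(h)=\int_0^\infty(\Phi'-\chi)(V_g-V_h)\,dy\ge0 ,
\end{equation}
as claimed. Integrating \eqref{point} and using \eqref{ref}, we obtain
\begin{equation}
\int f^A-Ac^{A-1}Q(k,t)\ge Q(k,At)\int g^A-Ac^{A-1}Q(k,t).
\end{equation}
This is \eqref{goal}, and \eqref{shape} follows.

Equality is reached in the large-source limit by a Gaussian or exponential $\D$ with the survival probability
\begin{equation}
w=\min(1,c/\D),\qquad c=e^{-t}\max\D .
\label{flat}
\end{equation}
The bound remains close to optimal at realistic sizes. Since $I_2[w\D]\le\int(w\D)^2$, the value of $\rho_2$ for \eqref{flat} is at most the bound divided by $\eta=I_2[\D]/\int\D^2$. For a spherical Gaussian, Jensen's inequality gives
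\begin{equation}
\eta=\int d^3r\,|\phi_2|^2e^{-r^2/4r_0^2}\ge e^{-r_{np}^2/4r_0^2}.
\end{equation}
The mean-square separation in the Hulth\'en state is $r_{np}^2=14.3$~fm$^2$. For $r_0=5$~fm, a value typical of the fits \cite{K20}, this gives $\eta>0.86$.

The logarithmic derivative of the right side of \eqref{shape} with respect to $t$ is $A[H(t)-H(At)]$, where $H(t)=t^{k-1}e^{-t}/\Gamma(k,t)$. Since $1/H(t)=\int_0^\infty(1+x/t)^{k-1}e^{-x}dx$ decreases, this derivative is negative. Equation \eqref{shape} can thus be inverted to give a lower limit on $\ell$. The bound falls only as $t^{-(k-1)(A-1)}$ at large $t$, while the surviving fraction falls exponentially. Strong suppression is therefore very costly: in a Gaussian fireball, $\rho_2=0.1$ requires $\ell>99.8\%$.

\section{Freeze-out Geometries without a Parametrization}

We now turn to the geometric conclusions of \cite{K20,K21}. The first is that annihilation is concentrated in the center, and this follows from $\rho_2<1$ alone. Consider the survival probability averaged over the emission points of those nucleons that end up in deuterons,
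\begin{equation}
w_{\rm core}=\frac{1}{I_2[\D]}\int d^3r_1d^3r_2\,w(\mathbf r_1)\D(\mathbf r_1)\D(\mathbf r_2)|\phi_2|^2=\av{WL}.
\end{equation}
This average weights each nucleon by the density around it. The Cauchy--Schwarz inequality $\av{WL}^2\le\av{W^2L}\av L$ and \eqref{moments} give
\begin{equation}
w_{\rm core}\le\sqrt{\rho_2}\,(1-\ell).
\label{core}
\end{equation}
For any source, survival in the dense region is thus below the mean survival by at least the factor $\sqrt{\rho_2}$.

The second conclusion is that the antinucleon source is a shell. This does not follow from $\rho_2$. Take a Gaussian $\D$ of any size and the survival probability \eqref{flat}. Then $\bar\D\propto\min(\D,c)$ has a flat top and no central minimum. The ratio $\rho_2$ is continuous in $c$ and equals one at $c=\max\D$. Moreover,
\begin{equation}
\rho_2\,I_2[\D]\le\int\bar\D^2\le\max\bar\D=\left[\int\min(\D/c,1)\right]^{-1}\longrightarrow0\qquad(c\to0).
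\end{equation}
Every value $0<\rho_2\le1$ is therefore reproduced exactly without a hole, for the same nucleon source. In the large-source limit, this flat profile is also the one that needs the least annihilation. A fitted $r_*$ encodes the value of $\rho_2$, but it is not evidence for a cavity of that radius.

The third point concerns the size of the source. Let $\bar\D$ be any source with RMS-radius $\bar R$ about its centroid. Then
\begin{equation}
I_2[\bar\D]\ge\kappa\,I_2[G_{\bar R^2/3}],\qquad \kappa=\frac{60\sqrt\pi}{7^{5/2}}\approx0.820 .
\label{radius}
\end{equation}
To show this, we combine \eqref{smooth} with the known extremal property of the parabolic profile \cite{Costa}, whose proof is short. The density $g=G_s*\bar\D$ has mean-square radius $3\sigma^2=\bar R^2+3s$. Put
\begin{equation}
P(\mathbf r)=\frac{15}{8\pi d^3}\left(1-\frac{r^2}{d^2}\right),\qquad d^2=7\sigma^2 .
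\end{equation}
Its positive part $P_+$ has the same normalization and second moment as $g$. Hence $\int gP_+\ge\int gP=\int P_+P=\int P_+^2$. The Cauchy--Schwarz inequality now gives
\begin{equation}
\int g^2\ge\int P_+^2=\frac{15}{14\pi d^3}=\frac{\kappa}{(4\pi\sigma^2)^{3/2}}=\kappa\int G_{\sigma^2}^2 .
\end{equation}
Integration over $\mu_2$ yields \eqref{radius}. A large parabolic source shows that $\kappa$ is optimal.

For a spherical Gaussian nucleon source with RMS-radius $R$, we have $I_2[\D]\propto\int d\mu_2\,(R^2+3s)^{-3/2}$. Equation \eqref{radius} then implies $\rho_2\ge\kappa\min(1,R^3/\bar R^3)$, and so
\begin{equation}
\bar R\ge(\kappa/\rho_2)^{1/3}R\qquad\text{whenever }\rho_2<\kappa .
\label{Rbar}
\end{equation}
The charged volume constraint of \cite{K21} assigns the same RMS-radius to both species. With a Gaussian nucleon source, this cannot give $\rho_2<0.82$, whatever the shape of the antinucleon source.

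Table~\ref{tab} evaluates the limits. For comparison it also lists the shell model \eqref{shell} in the large-source limit, where Gaussian integration gives
\begin{equation}
\rho_2=\frac{1+x^3-2^{5/2}x^3(1+x^2)^{-3/2}}{(1-x^3)^2},\qquad x=r_*/r_0 .
\end{equation}
At $\rho_2=0.7$, the shell model has $\ell\approx25\%$. Any annihilation pattern in any Gaussian fireball needs more than $21\%$. Any source at all with $B_3/B_2^2=1/2$, which is close to the Gaussian value, needs more than $18\%$. Most of the annihilation implied by the shell fit is thus independent of the ansatz, although the shell itself is not.

\begin{table}[h]
\caption{\label{tab}Lower limits on the annihilated fraction $\ell$, in percent and rounded down, from \eqref{branch1} and \eqref{shape}. The last two rows are approximate values in the large-source shell model.}
\centering
\begin{tabular}{lccccc}
\hline
$\rho_2=\bar B_2/B_2$ & 0.9 & 0.8 & 0.7 & 0.6 & 0.5\\
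\hline
Any source, $B_3/B_2^2=2/3$ & 0.9 & 3.8 & 8.6 & 14.3 & 20.3\\
Any source, $B_3/B_2^2=1/2$ & 2.0 & 8.8 & 18.5 & 28.0 & 35.9\\
Any log-concave source & 1.6 & 4.4 & 8.3 & 13.6 & 20.8\\
Any Gaussian source & 4.6 & 11.7 & 21.2 & 33.2 & 47.7\\
\hline
Shell model, $\ell$ & 5 & 13 & 25 & 42 & 67\\
Shell model, $r_*/r_0$ & 0.38 & 0.51 & 0.63 & 0.75 & 0.88\\
\hline
\end{tabular}
\end{table}

The table converts a measured ratio into a limit; we have not reanalyzed the published data. The inputs must be taken at the same momentum per nucleon, and weak-decay feed-down must be removed from the (anti)proton spectra. If the neutron-to-proton ratio is $\xi$ and the antineutron-to-antiproton ratio is $\bar\xi$, then coalescence parameters defined with (anti)protons alone give $\rho_2\bar\xi/\xi$ instead of $\rho_2$. This isospin factor must be divided out. It cancels in $B_3/B_2^2$ for tritons.

\section{Conclusion}

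We replaced the two-radius description of antinucleon annihilation by arbitrary functions and solved the resulting inverse problem for the annihilated fraction. The ratios $\bar B_2/B_2$ and $B_3/B_2^2$ give the optimal limit \eqref{lmin}, with no assumption on the shape or size of the fireball. For Gaussian and log-concave fireballs, $\bar B_2/B_2$ alone gives the optimal limit \eqref{shape}, which extends to heavier antinuclei.

These results also separate the robust conclusions of the shell model from the model-dependent ones. Excess annihilation in the dense region is a necessary consequence of $\bar B_2<B_2$. For a Gaussian fireball, a sufficiently strong suppression also forces a larger antinucleon RMS-radius. A hollow source is never forced.

The bounds rest on the coalescence formula \eqref{BA}, on the depletion picture \eqref{model} and on wave functions of the form \eqref{mix}. The triton method also needs the ordering \eqref{order}. Wave functions with a repulsive core lie outside \eqref{mix}, and a Hulth\'en deuteron paired with a purely Gaussian triton violates \eqref{order}. In these cases the affected bounds are established only in the large-source limit. Within this framework, corrected (anti)deuteron and triton spectra give a minimum annihilated fraction at each beam energy, against which models of the hadronic phase can be tested.

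\end{document}
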